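# Prym varieties of fourfold covers by volumes and angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recillas and Rodríguez decomposed the Jacobian of a curve with an $S_4$-action into Prym varieties, and computed the degrees of the resulting isogenies by a long analysis of torsion points. We give a short proof that treats all ramification types at once. Each degree is a ratio of volumes, and the distortion of volume is read off from an angle in a cube or a triangle. The proof also shows that three parts of the original statement need correction, and it applies to the other four Galois groups of a fourfold cover.

## 1. Introduction

Curves are smooth, connected, projective and complex. For a cover $A\to B$, the Prym variety $P(A/B)$ is the identity component of the kernel of the norm map $JA\to JB$.

### Previous work

Decompositions of Jacobians up to isogeny follow from representation theory [D, M]. The harder content of Recillas–Rodríguez [RR] is the exact degree of each isogeny. Their main theorem [RR, Theorem 9.1] concerns $S_4$. Its proof uses:

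- explicit generators for the 2-torsion of the Prym variety of a double cover;
- a 3-torsion computation for $S_3$ from [RR1];
- separate theorems for the Klein group, $D_4$ and $A_4$, each with its own case analysis;
- a further case analysis for $S_4$.

The subject is taken up again in [RR2] and in the monograph [LR]. Lange and Ortega [LO] build on the Klein and dihedral counts. Jiménez [J] computes kernel orders for a given action from explicit idempotents. I have not had access to the texts of [RR2] and [LR]. My comparisons therefore refer to [RR], and I claim no priority for the corrected values.

### What is new

We prove the whole theorem without constructing a torsion point, without reducing to smaller groups, and without splitting into cases. Ramification enters only through the genera and through whether a double cover is unramified. No result of [RR] is used.

The ingredients are classical. Formula (1) below is the metric form of $\chi(F^*\mathcal L)=\deg F\cdot\chi(\mathcal L)$; see [BL], and [K, Proposition 6.1] for its use with the Klein group. Lemma 2 is equivalent to the known degree of a Prym polarization (compare [RR, Theorem 2.5]), and we prove it directly. Computing indices from covolumes of fixed lattices is also the idea behind regulator constants [BdS, BP]. The contribution here is that these tools replace all the kernel computations.

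### Statement

Let $S_4$ act faithfully on a curve $W$, with quotient $T$ of genus $g$. Let $\alpha,\beta,\gamma,\delta$ be the numbers of branch points in $T$ whose local monodromy is, respectively, a transposition, a 3-cycle, a double transposition and a 4-cycle. Over a branch point with inertia group $I$ there are $[N(I):I]$ points with stabilizer $I$. So a given subgroup of each type is the stabilizer of $2\alpha,2\beta,4\gamma,2\delta$ points, which is the convention of [RR].

Table 1 names the quotients $A=W/H_A$. Its last four columns are explained in §3.

**Table 1.**

| $A$ | $H_A$ | $b_A$ | sgn | $D$ | $E$ | $E'$ |
|---|---|---|---|---|---|---|
| $T$ | $S_4$ | $0$ | 0 | 0 | 0 | 0 |
| $\Delta$ | $A_4$ | $\alpha+\delta$ | all | 0 | 0 | 0 |
| $R$ | $\langle(12),(1324)\rangle$ | $\alpha+2\beta+\delta$ | 0 | $t$ | 0 | 0 |
| $X$ | $\langle(12),(123)\rangle$ | $\alpha+2\beta+2\gamma+3\delta$ | 0 | 0 | $c$ | 0 |
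| $U$ | $\langle(12)(34),(13)(24)\rangle$ | $3\alpha+4\beta+3\delta$ | all | all | 0 | 0 |
| $S$ | $\langle(12),(34)\rangle$ | $2\alpha+4\beta+2\gamma+4\delta$ | 0 | $t$ | $a$ | 0 |
| $V$ | $\langle(1324)\rangle$ | $3\alpha+4\beta+2\gamma+3\delta$ | 0 | $t$ | 0 | $a$ |
| $Y$ | $\langle(123)\rangle$ | $4\alpha+4\beta+4\gamma+6\delta$ | all | 0 | $c$ | $c$ |
| $C$ | $\langle(12)(34)\rangle$ | $6\alpha+8\beta+4\gamma+8\delta$ | all | all | $a$ | $a$ |
| $C'$ | $\langle(13)(24)\rangle$ | $6\alpha+8\beta+4\gamma+8\delta$ | all | all | $a'$ | $a'$ |
| $Z$ | $\langle(12)\rangle$ | $5\alpha+8\beta+6\gamma+9\delta$ | 0 | $t$ | $a,e$ | $e'$ |
| $W$ | $1$ | $12\alpha+16\beta+12\gamma+18\delta$ | all | all | all | all |

Let $\kappa_{AB}:JA\to JB$ be pullback to $W/(H_A\cap H_B)$ followed by the norm to $B$. It is the pullback if $B$ covers $A$, and the norm if $A$ covers $B$. Put $\varepsilon(0)=1$ and $\varepsilon(m)=0$ for $m>0$.

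**Theorem 1.**

**(i)** We have $g_A=[S_4:H_A](g-1)+1+b_A/2$. If $H_A\subset H_B$, the ramification divisor of $A\to B$ has degree $b_A-[H_B:H_A]\,b_B$.

**(ii)** Let $\tau$ be any 3-cycle. Define
$$\phi:JT\times P(\Delta/T)\times P(R/T)^2\times P(S/R)^3\times P(V/R)^3\to JW$$
on each factor $P^n$ by pulling back to $W$ and then applying $(x_0,\dots,x_{n-1})\mapsto\sum\tau^jx_j$. Then $\phi$ is an $S_4$-equivariant isogeny. The group acts on the five factors by integral forms of the trivial, sign, two-dimensional, standard and sign-twisted standard representations. The degree of $\phi$ is $2^N3^{6g-3+\alpha+\beta+\delta}$, where
$$N=68g-58+15\alpha+22\beta+12\gamma+21\delta-\varepsilon(\alpha+\delta)-3\varepsilon(\gamma+\delta)-3\varepsilon(\alpha+\gamma+\delta).$$

**(iii)** $\kappa_{CY}:P(C/U)\to P(Y/\Delta)$ is an isogeny of degree
$$2^{8g-9+2\alpha+4\beta+2\gamma+3\delta-\varepsilon(\gamma+\delta)}.$$

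**(iv)** $\kappa_{ZC'}:P(Z/S)\to P(C'/U)$ is an isogeny of degree
$$2^{6g-6+\alpha+2\beta+3\gamma+3\delta+\varepsilon(\gamma+\delta)-\varepsilon(\alpha+\gamma+\delta)}.$$

**(v)** $\kappa_{SX}:P(S/R)\to P(X/T)$ is an isogeny of degree
$$2^{4g-5+\alpha+2\beta+\gamma+2\delta-\varepsilon(\gamma+\delta)}.$$

In (iii)–(v), $\kappa_{BA}\kappa_{AB}=2$ on the source, so the kernel consists of 2-torsion points.

**(vi)** The map $(x,y)\mapsto\kappa_{\Delta Y}x+\kappa_{VY}y$ is an isogeny $P(\Delta/T)\times P(V/R)\to P(Y/X)$ of degree
$$2^{8g-7+3\alpha+2\beta+\gamma+2\delta+\varepsilon(\alpha)-\varepsilon(\alpha+\delta)-\varepsilon(\alpha+\gamma+\delta)}.$$

**(vii)** The map $(x,z)\mapsto\kappa_{RZ}x+(3-\kappa_{XZ}\kappa_{ZX})z$ is an isogeny $P(R/T)\times P(Z/S)\to P(Z/X)$ of degree
$$2^{10g-9+2\alpha+4\beta+\gamma+3\delta-\varepsilon(\alpha+\gamma+\delta)}\;9^{3g-3+\alpha+\beta+\gamma+\delta}.$$

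The numbering is that of [RR, Theorem 9.1]. In each of (iii)–(vii), the other choices of subgroups allowed there are simultaneously conjugate to ours. The degrees in (vi) and (vii) are not given in [RR].

As printed in [RR], parts (iv), (v) and (vii) are false for some branch data. In §4 we give counterexamples and show that the printed statement is recovered wherever it is true.

## 2. Volumes and angles

Write $JA=H^1(A,\mathbb R)/H^1(A,\mathbb Z)$. Give it the flat Hermitian metric $\|\omega\|^2=\int_A\omega\wedge *\omega$, with $\omega$ harmonic. Its Kähler form is the cup product, which is unimodular on $H^1(A,\mathbb Z)$. Hence
$$\operatorname{vol}JA=1.$$
Abelian subvarieties carry the induced metric, products carry the product metric, and a point has volume 1. For a cover $f$ of degree $n$, the maps $f^*$ and $\operatorname{Nm}_f$ are adjoint by the projection formula, and $\operatorname{Nm}_ff^*=n$.

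A homomorphism $F:P\to Q$ with bijective differential is an isogeny. If it multiplies volume elements by $\operatorname{jac}F$, then
$$\deg F=\operatorname{jac}F\cdot\frac{\operatorname{vol}P}{\operatorname{vol}Q}.\tag{1}$$

Say that a linear map has *multiplier* $m$ on a subspace if it multiplies squared lengths there by $m$. On a subspace of complex dimension $d$ it then multiplies volume by $m^d$.

**Lemma 2 (volumes).** Let $f:A\to B$ have degree $n$. Let $k$ be the degree of the largest unramified abelian cover of $B$ through which $f$ factors. Then
$$\operatorname{vol}P(A/B)=n^{g_B}/k.$$

*Proof.* The fibres of $\operatorname{Nm}_f:JA\to JB$ are translates of its kernel, and their normal space is $f^*\operatorname{Lie}JB$. On this space $\operatorname{Nm}_f$ has multiplier $n$, because $\|f^*x\|^2=n\|x\|^2$ and $\operatorname{Nm}_ff^*x=nx$. Both Jacobians have volume 1, so Fubini's theorem gives $\operatorname{vol}(\ker\operatorname{Nm}_f)=n^{g_B}$.

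The group of components of the kernel is the cokernel of $\operatorname{Nm}_f$ on lattices. By Poincaré duality this is $H_1(B,\mathbb Z)/f_*H_1(A,\mathbb Z)$, which has order $k$ by the lifting criterion for covering spaces. ∎

Now let a finite group $G$ act faithfully on $W$. The unitary representation $L=\operatorname{Lie}JW$ has an orthogonal decomposition
$$L=\bigoplus_\rho\rho\otimes M_\rho,$$
where $\rho$ runs over the irreducible unitary representations and each $M_\rho$ is a Hermitian space with trivial action.

For $A=W/H_A$, pullback identifies $\operatorname{Lie}JA$ with $L^{H_A}=\bigoplus\rho^{H_A}\otimes M_\rho$. The metric of $JA$ becomes $\|x\|^2/|H_A|$. For a cover $A\to B$ between quotients, pullback is the inclusion $L^{H_B}\subset L^{H_A}$. Its adjoint, the norm, is $[H_B:H_A]$ times the orthogonal projection. In particular,
$$\operatorname{Lie}P(A/B)\text{ is the orthogonal complement of }L^{H_B}\text{ in }L^{H_A}.\tag{2}$$

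**Lemma 3 (angles).** Let $A,B$ be quotients of $W$, and put $H=H_A\cap H_B$. Let $0\ne v\in\rho^{H_A}$ have orthogonal projection $v'$ to $\rho^{H_B}$, and put $\cos\theta=\|v'\|/\|v\|$. Then $\kappa_{AB}$ maps $v\otimes M_\rho$ onto $v'\otimes M_\rho$ with multiplier
$$[H_A:H]\,[H_B:H]\cos^2\theta.$$

*Proof.* The differential of $\kappa_{AB}$ is $[H_B:H]$ times the orthogonal projection to $L^{H_B}$. With the two rescaled metrics, its multiplier is $[H_B:H]^2\cos^2\theta\cdot|H_A|/|H_B|$. ∎

## 3. Proof of Theorem 1

The nontrivial irreducible representations of $S_4$ are:

- the sign representation;
- $D$, the sum-zero functions on the three pairings $12|34$, $13|24$, $14|23$;
- $E$, the sum-zero vectors in $\mathbb C^4$;
- $E'=E\otimes\mathrm{sgn}$, on the same vector space as $E$.

Put $t=(2,-1,-1)\in D$. In $E$ and $E'$ put
$$a=(1,1,-1,-1),\qquad a'=(1,-1,1,-1),\qquad c=(1,1,1,-3),$$
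$$e=(0,0,1,-1),\qquad e'=(1,-1,0,0),\qquad w=(1,1,-2,0).$$
If $S_4$ is viewed as the rotation group of a cube, then $a,a'$ point to face centres, $c$ to a corner, and $e,e'$ to edge midpoints. Taking dot products gives
$$\cos^2(a,c)=\cos^2(e,w)=\tfrac13,\qquad\cos^2(e,a')=\cos^2(e',a')=\tfrac12.\tag{3}$$
The last four columns of Table 1 give the fixed spaces $\rho^{H_A}$ by spanning vectors. They are found by applying the listed generators of $H_A$.

### Part (i)

A branch point with monodromy $s$ contributes to the ramification of $A\to T$ the number of sheets minus the number of cycles of $s$. This is the codimension of the $s$-invariants in the permutation representation $\mathbb C[S_4/H_A]$, which contains $\rho$ with multiplicity $\dim\rho^{H_A}$.

The ramification degree is therefore $\sum_\rho b_\rho\dim\rho^{H_A}$, where $b_\rho$ is the sum of $\operatorname{codim}\rho^s$ over all branch points:
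$$b_{\rm sgn}=\alpha+\delta,\qquad b_D=\alpha+2\beta+\delta,$$
$$b_E=\alpha+2\beta+2\gamma+3\delta,\qquad b_{E'}=2(\alpha+\beta+\gamma+\delta).$$
This gives the column $b_A$, and (i) follows from the Riemann–Hurwitz formula.

### Tangent spaces and volumes

By (2), each Prym variety in the theorem has as tangent space an orthogonal sum of spaces $v\otimes M_\rho$. Table 2 lists the vectors $v$, read off from Table 1.

The volumes come from Lemma 2. For a double cover, $k=2$ if it is unramified and $k=1$ otherwise, and (i) says which holds. The four covers of higher degree correspond to maximal subgroups that are not normal, so they have $k=1$.

**Table 2.**

| | sgn | $D$ | $E$ | $E'$ | volume |
|---|---|---|---|---|---|
| $P(\Delta/T)$ | $1$ | | | | $2^{g-\varepsilon(\alpha+\delta)}$ |
| $P(R/T)$ | | $t$ | | | $3^g$ |
| $P(S/R)$ | | | $a$ | | $2^{g_R-\varepsilon(\gamma+\delta)}$ |
| $P(V/R)$ | | | | $a$ | $2^{g_R-\varepsilon(\alpha+\gamma+\delta)}$ |
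| $P(X/T)$ | | | $c$ | | $4^g$ |
| $P(C/U)$ | | | $a$ | $a$ | $2^{g_U-\varepsilon(\gamma+\delta)}$ |
| $P(C'/U)$ | | | $a'$ | $a'$ | $2^{g_U-\varepsilon(\gamma+\delta)}$ |
| $P(Y/\Delta)$ | | | $c$ | $c$ | $4^{g_\Delta}$ |
| $P(Z/S)$ | | | $e$ | $e'$ | $2^{g_S-\varepsilon(\alpha+\gamma+\delta)}$ |
| $P(Y/X)$ | $1$ | | | $c$ | $2^{g_X-\varepsilon(\alpha)}$ |
| $P(Z/X)$ | | $t$ | $w$ | $e'$ | $3^{g_X}$ |

Let $d_1,d_2,d_3,d_4$ be the dimensions of $M_\rho$ for $\rho=\mathrm{sgn},D,E,E'$. They are the dimensions of the first four varieties in Table 2. By (i) they equal $(g-1)\dim\rho+b_\rho/2$.

### Part (ii)

Each factor $P^n$ has $P\subset JA$ and $\operatorname{Lie}P=v\otimes M_\rho$, with $n=\dim\rho$. Each irreducible $\rho$ occurs for exactly one factor. Normalize $v$ to have length 1.

The vectors $v,\tau v,\dots,\tau^{n-1}v$ form a basis of $\rho$ whose $\mathbb Z$-span is $S_4$-stable. This is clear for $n=1$. For $n=2$, the orbit of $v$ is the equilateral triangle $\{v,\tau v,-v-\tau v\}$. For $n=3$, the three vectors are orthonormal and the orbit is $\{\pm\tau^jv\}$. The Gram determinant $\Gamma$ of this basis is $3/4$ for $n=2$, and is 1 otherwise.

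On $P^n$ the differential of $\phi$ is
$$(v\otimes m_j)_j\longmapsto\sum_j\tau^jv\otimes m_j.$$
This is a bijection onto $\rho\otimes M_\rho$, so $\phi$ is an isogeny. Let $S_4$ act on $P^n$ by the integer matrices of $\rho$ in our basis. Then $\phi$ is equivariant, because its differential is.

The displayed map multiplies volume by $(|H_A|^n\,\Gamma)^{\dim M_\rho}$, and the five images are mutually orthogonal. By (1) and Table 2,
$$\deg\phi=24^g\cdot12^{d_1}2^{g-\varepsilon(\alpha+\delta)}\cdot48^{d_2}3^{2g}\cdot64^{d_3}8^{g_R-\varepsilon(\gamma+\delta)}\cdot64^{d_4}8^{g_R-\varepsilon(\alpha+\gamma+\delta)}.$$
The exponent of 3 is $3g+d_1+d_2=6g-3+\alpha+\beta+\delta$. Apart from the $\varepsilon$-terms, the exponent of 2 is
$$4g+2d_1+4d_2+6(d_3+d_4+g_R)=68g-58+15\alpha+22\beta+12\gamma+21\delta.$$

### Parts (iii)–(v)

By Lemma 3 and (3), the three maps act on the lines of Table 2 as follows:

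- $\kappa_{CY}$ sends $a$ to $c$ in both $E$ and $E'$, with multiplier $2\cdot3\cdot\frac13=2$.
- $\kappa_{ZC'}$ sends $e$ to $a'$ in $E$ and $e'$ to $a'$ in $E'$, with multiplier $2\cdot2\cdot\frac12=2$.
- $\kappa_{SX}$ sends $a$ to $c$ in $E$, with multiplier $2\cdot3\cdot\frac13=2$.

So each is an isogeny onto the stated target. By (1), the base-2 logarithms of the degrees are, respectively,
$$d_3+d_4+g_U-2g_\Delta-\varepsilon(\gamma+\delta),$$
$$d_3+d_4+g_S-g_U+\varepsilon(\gamma+\delta)-\varepsilon(\alpha+\gamma+\delta),$$
$$d_3+g_R-2g-\varepsilon(\gamma+\delta).$$
Substituting (i) gives the stated values.

In each case Table 1 shows that the adjoint $\kappa_{BA}$ maps the target back into the source. For (iv) this uses that $a'$ and $e$ are both orthogonal to $a$. Since the multiplier is 2, it follows that $\kappa_{BA}\kappa_{AB}=2$ on the source.

### Part (vi)

The pullback $\kappa_{\Delta Y}$ has multiplier 4 on the sign component. The map $\kappa_{VY}$ sends the line of $a$ to that of $c$ in $E'$, with multiplier $4\cdot3\cdot\frac13=4$. The two images are the orthogonal summands of $\operatorname{Lie}P(Y/X)$. We obtain an isogeny of degree
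$$4^{d_1+d_4}\cdot2^{g-\varepsilon(\alpha+\delta)}\cdot2^{g_R-\varepsilon(\alpha+\gamma+\delta)}\big/2^{g_X-\varepsilon(\alpha)},$$
which is the stated value.

### Part (vii)

The pullback $\kappa_{RZ}$ has multiplier 4 on $t\otimes M_D$. The operator $3-\kappa_{XZ}\kappa_{ZX}$ is three times the orthogonal projection to $\operatorname{Lie}P(Z/X)$. It sends the line of $e$ to that of $w$ with multiplier $9\cdot\frac13=3$, and preserves the line of $e'$ with multiplier 9. The three images are the orthogonal summands of $\operatorname{Lie}P(Z/X)$. We obtain an isogeny of degree
$$4^{d_2}3^{d_3}9^{d_4}\cdot3^g\cdot2^{g_S-\varepsilon(\alpha+\gamma+\delta)}\big/3^{g_X}.$$
Since $g_X=g+d_3$, this is the stated value. Theorem 1 is proved. ∎

**The trigonal construction.** Suppose $g=0$ and $\gamma+\delta\le1$. The degree in (v) is then $2^{2d_3}$, so the kernel is all of $P(S/R)[2]$. Thus $\kappa_{SX}=2\iota$ for an isomorphism $\iota:P(S/R)\to JX$ with multiplier $\frac12$. The polarization induced from $JS$ is therefore $2\iota^*\Theta_X$. This is Recillas's isomorphism of principally polarized varieties, in the setting of [RR, §9.1].

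## 4. Comparison with the printed statement

This section is not needed for Theorem 1. Parts (i), (ii) and (vi) contain the corresponding parts of [RR, Theorem 9.1] as printed.

### Empty subcases

When $\gamma=\delta=0$, the printed parts (iii)–(v) distinguish subcases by means of the Weil pairing. In each part only one subcase occurs.

For (iii), let $\eta\in JU[2]$ define $C\to U$, and let $f$ be $U\to\Delta$. For (v), let $\eta\in JR[2]$ define $S\to R$, and let $f$ be $R\to T$. Write $f:A\to B$ in both cases. The question is whether $\eta$ is orthogonal to $P(A/B)[2]$.

It never is. Since $\deg f=3$, the identity $x=f^*\operatorname{Nm}_fx+(3-f^*\operatorname{Nm}_f)x$ on $JA[2]$ gives an orthogonal decomposition
$$JA[2]=f^*(JB[2])\oplus P(A/B)[2].$$
Orthogonality would force $\eta=f^*\xi$ with $0\ne\xi\in JB[2]$. Then $C\to\Delta$, respectively $S\to T$, would factor through the double cover defined by $\xi$. This is impossible, because $A_4$ has no subgroup of index 2 and $H_S\not\subset A_4$.

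For (iv), the question is whether the group $\{0,\eta,\eta',\eta''\}\subset JU[2]$ defining $W\to U$ is isotropic. It always is. The involution of $q:U\to R$ exchanges $\eta'$ and $\eta''$, so $\eta=q^*\operatorname{Nm}_q\eta'$. Writing the pairing additively, we get
$$\langle\eta,\eta'\rangle=\langle\operatorname{Nm}_q\eta',\operatorname{Nm}_q\eta'\rangle=0.$$

With the empty subcases removed, (iii) is exactly as printed.

### Corrections

**Part (iv).** The first printed condition, "$\gamma>0$ and $\alpha=\gamma=0$", must be read with $\delta>0$ in place of $\gamma>0$. The printed exponent minus the true exponent is then:

- $\delta-2$, if $\delta>0$ and $\alpha=\gamma=0$;
- $\delta-1$, if $\delta>0$ and $\alpha+\gamma>0$;
- $-1$, if $\alpha=\delta=0$ and $\gamma>0$;
- $0$ otherwise.

For example, take the cover of $\mathbb P^1$ with monodromy $(12),(12),(1234),(1432)$. Both Prym varieties are surfaces of volume 2, and the map has multiplier 2. Its degree is 4, while the printed value is 8.

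**Part (v).** The printed degree is correct if $\alpha>0$, and is half the true degree if $\alpha=0$.

For example, take the cover of $\mathbb P^1$ with monodromy $(1234),(1243),(123)$. Then $R$ is rational, and $S$ and $X$ have genus 1. The maps $\kappa_{SX}$ and $\kappa_{XS}$ are dual isogenies of elliptic curves whose composite is 2. Each has degree 2, while the printed value is 1.

**Part (vii).** The printed map is $(x,z)\mapsto\kappa_{RZ}x+z$. Since $e$ is not proportional to $w$, Table 2 shows that it lands in $P(Z/X)$ only when $d_3=0$. In that case it is an isogeny, again by Table 2. Both examples above have $d_3=1$. Our map repairs it by projecting $z$ to $P(Z/X)$.

## 5. The other Galois groups

The same lemmas give the degrees in [RR, Theorems 6.1, 6.3, 7.1, 8.1]. Let $T=W/G$ have genus $g$. In each decomposition $\phi$ below, the tangent spaces of the factors map to mutually orthogonal subspaces spanning $L$. So (1) becomes
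$$\deg\phi=\prod_P|H|^{\dim P}\operatorname{vol}P,\tag{4}$$
where $P\subset J(W/H)$ runs over the factors, with repetitions. Genera come from Riemann–Hurwitz and volumes from Lemma 2.

**The cyclic group $\langle r\rangle$ of order 4.** Let there be $\delta$ branch points of order 4 and $\gamma$ of order 2. Put $F=W/\langle r^2\rangle$, of genus $2g-1+\delta/2$. The factors $JT$, $P(F/T)$, $P(W/F)$ correspond to the eigenvalues $1$, $-1$, $\pm i$ of $r$. By (4),
$$\log_2\deg\phi=6g-2+\delta-\varepsilon(\delta)-\varepsilon(\gamma+\delta).$$

**The Klein group.** Let $s_i$ branch points have monodromy $\sigma_i$, for the three involutions $\sigma_i$. Put $s=s_1+s_2+s_3$, $\varepsilon_i=\varepsilon(s-s_i)$, $W_i=W/\langle\sigma_i\rangle$ and $P_i=P(W_i/T)$.

The factors $JT,P_1,P_2,P_3$ correspond to the four characters. We have $\dim P_i=g-1+(s-s_i)/2$ and $\operatorname{vol}P_i=2^{g-\varepsilon_i}$. Hence
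$$\log_2\deg\phi=8g-3+s-\varepsilon_1-\varepsilon_2-\varepsilon_3.$$
For $W\to T$ we have $k=1+\varepsilon_1+\varepsilon_2+\varepsilon_3$. By (1) and (2), the sums of pullbacks $P_1\times P_2\times P_3\to P(W/T)$ and $P_1\times P_2\to P(W/W_3)$ are isogenies of degrees
$$2^{4g-3+s-\varepsilon(s)}\qquad\text{and}\qquad2^{2g-1+s_3+\varepsilon(s_3)-\varepsilon_1-\varepsilon_2}.$$

**The group $A_4$.** Let there be $\beta$ branch points of order 3 and $\gamma$ of order 2. Define $U,C,Y$ by the subgroups in Table 1. Then $g_U=3g-2+\beta$ and $g_C=6g-5+2\beta+\gamma$.

The factors $JT$, $P(U/T)$, $P(C/U)^3$ correspond to the trivial character, the two other characters, and the three axes $\tau^ja$ in $E$. By (4),
$$\deg\phi=2^{24g-19+8\beta+3\gamma-3\varepsilon(\gamma)}\,3^{2g-\varepsilon(\beta)}.$$
As in (iii), $\kappa_{CY}:P(C/U)\to P(Y/T)$ is an isogeny with multiplier 2 and 2-torsion kernel. Its degree is $2^{4g-5+2\beta+\gamma-\varepsilon(\gamma)}$.

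**The group $D_4=\langle r,s\mid r^4=s^2=(rs)^2=1\rangle$.** Let $\delta,\alpha,\gamma_1,\gamma_2$ count the branch points of types $r,s,rs,r^2$. Put
$$F_0=W/\langle r\rangle,\qquad F_1=W/\langle r^2,s\rangle,\qquad F_2=W/\langle r^2,rs\rangle.$$
These double covers of $T$ have $\alpha+\gamma_1$, $\gamma_1+\delta$ and $\alpha+\delta$ branch points. The double covers $W/\langle s\rangle\to F_1$ and $W/\langle rs\rangle\to F_2$ have $\alpha+2\gamma_2+\delta$ and $\gamma_1+2\gamma_2+\delta$ branch points. Their Prym varieties $Q_1,Q_2$ correspond to the axes of the reflections $s$ and $rs$ in the two-dimensional representation.

The factors of $\phi$ are $JT$, the three $P(F_i/T)$, and $Q_1^2$. The last is mapped by $(x,y)\mapsto x+ry$ after pullback. Since $r$ rotates by a right angle, (4) applies:
$$\begin{aligned}\log_2\deg\phi={}&20g-12+3\alpha+4\gamma_1+2\gamma_2+5\delta\\&-\varepsilon(\alpha+\gamma_1)-\varepsilon(\gamma_1+\delta)-\varepsilon(\alpha+\delta)-2\varepsilon(\alpha+\gamma_2+\delta).\end{aligned}$$
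The two axes meet at $45^\circ$, so the bigonal map $\kappa:Q_1\to Q_2$ has multiplier 2. It is an isogeny of degree
$$2^{2g-2+\gamma_1+\gamma_2+\delta+\varepsilon(\gamma_1+\gamma_2+\delta)-\varepsilon(\alpha+\gamma_2+\delta)}.$$

In all four cases, equivariance of $\phi$ is checked on tangent spaces as in (ii). Factors belonging to one-dimensional characters carry their natural $G$-action. For the first three groups the degrees agree with [RR], once the empty subcase for $A_4$ is removed as in §4. For $D_4$ the two formulas replace the case tables of [RR, Theorem 7.1] and correct several of their entries.
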